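\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hh}{\mathsf h}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\sect}[2]{\bigskip{#1. \it #2}}
\newcommand{\stm}[2]{\medskip{\bf #1} {\it #2}\medskip}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large \bf Macdonald and Koornwinder Polynomials\\ for $q$ a Root of Unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $q$ be any primitive $N$th root of unity. With no relation imposed on the
other parameters, $N^r$ Macdonald or Koornwinder polynomials of rank $r$ are
shown to be orthogonal on $N^r$ points. The normalized weights are explicit
products of cyclic quantum dilogarithms. For Macdonald polynomials they are
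positive on explicit arcs of the circle $|t|=1$. This extends the complementary
series of $q$-ultraspherical polynomials to all root systems and all primitive
roots. Finite analogs of Macdonald's constant term identity and of Gustafson's
integral follow.
\end{abstract}

\sect{1}{Introduction.}
At a root of unity, a family of $q$-orthogonal polynomials may break off and
leave a finite system with a discrete measure. The monic $q$-ultraspherical
polynomials, for example, obey $P_{n+1}+u_nP_{n-1}=xP_n$ with
\[
u_n=\frac{(1-q^n)(1-t^2q^{n-1})}{(1-tq^n)(1-tq^{n-1})},
\]
and either factor of the numerator can cause the break. Spiridonov and Zhedanov
\cite{SZ1} studied the positive cases for $q=e^{2\pi i/N}$, $t=q^\bt$. The
second factor gives their integer and half-integer series. The first gives their
complementary series, of dimension $N$, in which $\bt$ is continuous:
$-1/2<\bt<3/2$, $\bt\ne0,1$.

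The first two series are special cases of a theory that exists in every rank. It
is due to Cherednik \cite{C2}, Kirillov \cite{Ki}, van Diejen and Vinet
\cite{DV}, van Diejen and Stokman \cite{DS}, and van Diejen and Emsiz
\cite{DE}. It rests on a truncation relation such as $t^{\hh}q^M=1$, where
$\hh$ is the Coxeter number. When $q^N=1$, this relation makes $t$ a root of
unity too.

The complementary series was generalized in \cite{SZ2} to the Askey--Wilson
polynomials at any primitive root. There the normalization constant is a product
for the continuous $q$-Jacobi subfamily, which settles the question left open in
\cite{SZ1}. For general parameters it is a truncated ${}_4\varphi_3$ series. A
product form is asked for in \cite{SZ2}, and the series is still unevaluated in
\cite{IS}. For rank one double affine Hecke algebras at roots of unity see
\cite[Ch.~2]{C3}, and for the structure of these algebras in higher rank see
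\cite{VV}. We know of no earlier orthogonality measure of the complementary
type in rank greater than one.

We construct such measures for the Macdonald polynomials of every reduced
irreducible root system and for the Koornwinder polynomials with all five
parameters. The main result is Theorem~2, which gives the grid and the
normalized weights in product form. Theorems 1 and 3 give the complementary
series for every root system and every primitive root. Theorem 1 also shows
that, apart from finitely many $t$, there are no other positive cases with
$|t|=1$. This converse is proved for all $N$ in type $A$ and for large $N$ in
the other types.

We let the base approach $q$ radially and apply Laplace's method. The resulting
passage from infinite products to cyclic dilogarithms is well known \cite{BR}.
It has been applied to beta integrals and their transformations in lattice
models \cite{BS,Y}, and to $q$-series in \cite{GZ}. Saddle point equations in the
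$N$th powers of the parameters also occur in \cite{KS}. In our problem the
exponent is strictly convex on the alcove. This makes the limit rigorous, and a
comparison with $N=1$ eliminates the Hessian determinant.

\sect{2}{The Polynomials and Their Limit.}
Throughout, $q=e^{2\pi i\ell/N}$ with $(\ell,N)=1$, and $p$ is a variable base.
For $m\in\ZZ$ we define $(z;p)_m$ by $(z;p)_0=1$ and
$(z;p)_{m+1}=(1-zp^m)(z;p)_m$. Several arguments indicate a product.

Let $R$ be a reduced irreducible root system of rank $r$, with Weyl group $W$,
simple roots $\al_i$, fundamental weights $\omega_i$, weight lattice $\Lambda$
and coroot lattice $Q^\vee$. Put $\la_\al=\langle\la,\al^\vee\rangle$ and
\[
\Lambda_N=\{m_1\omega_1+\dots+m_r\omega_r:\ 0\le m_i\le N-1\}\subset\Lambda .
\]
Points of the torus $T=\operatorname{Hom}(\Lambda,U(1))$ are written
$x=e^{i\theta}$, so that $x^\la=e^{i\langle\la,\theta\rangle}$ and $\theta$ is
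defined modulo $2\pi Q^\vee$. The measure $dx$ is the normalized Haar measure.
Consider
\[
\Delta(x;p)=\frac{\prod_{\al\in R}(x^\al;p)_\infty}
{\prod_{(b,\xi)\in S}(bx^\xi;p)_\infty}
\]
for the following two choices of the list $S$.

(M) {\it Macdonald case.} $S$ consists of the pairs $(t_\al,\al)$, $\al\in R$,
where $t_\al$ depends only on the length of $\al$. Put
$\tau_\al=\prod_i t_{\al_i}^{\langle\omega_i,\al^\vee\rangle}$. (The variants
in which the base depends on the root length are not considered.)

(K) {\it Koornwinder case.} $R=\{\pm e_i\pm e_j,\pm2e_i\}$ and $\Lambda=\ZZ^r$.
The list $S$ consists of $(t,\pm e_i\pm e_j)$, $i<j$, and $(a_k,\pm e_i)$,
$1\le k\le4$. Put $g=a_1a_2a_3a_4$, $\tau_i=(g/p)^{1/2}t^{r-i}$,
$\tau_\al=\prod_i\tau_i^{\langle e_i,\al^\vee\rangle}$, and $t_\al=t$ for
$\al=\pm e_i\pm e_j$.

We write $c$ for the list of parameters, $(t_\al)$ or $(t,a_1,\dots,a_4)$, and
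$c^N$ for the list of their $N$th powers. The orthogonal polynomials have the
form $P_\la=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu$. Here $\la,\mu$ are dominant,
$m_\mu$ is the orbit sum, and $<$ is the dominance order (of type $BC$ in case
(K)). The $c_{\la\mu}$ are rational functions of $p,c$ over $\mathbb Q$. We use
three known facts, for which see \cite[Chs.~4, 5]{M}. The evaluations in the
first are due to Cherednik \cite{C1}, Gustafson \cite{G}, van Diejen \cite{D1}
and Sahi \cite{S}.

(i) If $p$ and all parameters have modulus less than 1, then, as meromorphic
functions,
\begin{equation}\label{cont}
\frac1{|W|}\int_TP_\la(x)P_\mu(x^{-1})\Delta(x;p)\,dx=I(p)\,h_\la\delta_{\la\mu}.
\end{equation}
In cases (M) and (K) respectively,
\[
I=\prod_{\al>0}\frac{(\tau_\al,p\tau_\al;p)_\infty}
{(t_\al\tau_\al,p\tau_\al/t_\al;p)_\infty},\qquad
I=\prod_{j=1}^r\frac{(t,gt^{r+j-2};p)_\infty}
{(p,t^j;p)_\infty\prod_{k<l}(a_ka_lt^{j-1};p)_\infty}.
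\]
The norms are
\begin{equation}\label{norm}
h_\la=\prod_{\al>0}\frac{(t_\al\tau_\al,p\tau_\al/t_\al;p)_{\la_\al}}
{(\tau_\al,p\tau_\al;p)_{\la_\al}},
\end{equation}
except that in case (K) the factor of $\al=2e_i$ is to be read as
\[
\frac{(pt^{r-i},gt^{r-i}/p;p)_{\la_i}\prod_{k<l}(a_ka_lt^{r-i};p)_{\la_i}}
{(\tau_i^2,p\tau_i^2;p)_{2\la_i}}.
\]

(ii) Let $L$ be the coweight lattice in case (M) and $\ZZ^r$ in case (K). For
each $f\in\mathbb C[L]^W$ there is an operator $D_f$, triangular in the basis
$m_\mu$, with $D_fP_\la=f(\gamma_\la)P_\la$. Here $\gamma_\la$ is a character of
$L$ with $\gamma_\la(\al^\vee)=p^{\la_\al}\tau_\al$. The values of $\gamma_\la$
and the matrix entries of $D_f$ are Laurent polynomials in fractional powers of
$p$ and the parameters.

(iii) In case (M), the $c_{\la\mu}$ are invariant under
$(p,t_\al)\to(p^{-1},t_\al^{-1})$.

\stm{Lemma 1.}{Assume either that every parameter has modulus in $(0,1)$, or
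that we are in case {\rm(M)} with all $t_\al=t\neq0$ and $t^{Nm}\ne1$ for
$1\le m\le\hh$. Then for $\la\in\Lambda_N$ the functions $c_{\la\mu}$ and
$h_\la$ are regular at $(p,c)=(q,c)$, and $h_\la\ne0$ there.}

{\it Proof.} Under the first assumption $|\tau_\al|<1$ for $\al>0$. Under the
second, $\tau_\al=t^{k_\al}$, where the height $k_\al$ of $\al^\vee$ lies
between 1 and $\hh-1$. In both cases the only factors in \eqref{norm} that can
vanish are the $(q;q)_{\la_\al}$ with $\al$ simple. These are nonzero for
$\la\in\Lambda_N$.

Suppose that $\gamma_\mu=\gamma_\la\circ\sigma$ at $p=q$, with $\sigma\in W$ and
$\mu$ dominant. If $\sigma\ne1$, some simple root $\al$ is sent to a negative
root $-\al'$. Then $(\tau_\al\tau_{\al'})^N=1$, which is excluded. Hence
$\sigma=1$ and $\mu=\la+N\nu$ with $\nu\in\Lambda$. Since $\mu$ is dominant and
$\la\in\Lambda_N$, the weight $\nu$ is dominant, so $\mu<\la$ is impossible.

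We can therefore choose $f$ with $f(\gamma_\mu)\ne f(\gamma_\la)$ at $(q,c)$ for
all $\mu<\la$. Regularity follows from
\[
P_\la=\prod_{\mu<\la}\frac{D_f-f(\gamma_\mu)}{f(\gamma_\la)-f(\gamma_\mu)}\;m_\la .
\]
\eop

From now on $P_\la$ and $h_\la$ are taken at $p=q$, unless $p$ is shown.

\sect{3}{Positivity of the Norms.}
In this section $N\ge2$ and we are in case (M), with all
$t_\al=t=e^{2\pi i\bt/N}$ and $\bt$ real modulo $N$. Put $s(v)=\sin(\pi v/N)$.
Then \eqref{norm} becomes
\begin{equation}\label{phi}
h_\la=\prod_{\al>0}\prod_{j=0}^{\la_\al-1}\phi(\ell j+k_\al\bt),\qquad
\phi(v)=\frac{s(v+\bt)\,s(v+\ell-\bt)}{s(v)\,s(v+\ell)} .
\end{equation}

\stm{Theorem 1.}{Let $m\bt\notin\ZZ$ for $1\le m\le\hh$. If, modulo $N$,
\begin{equation}\label{range}
0<|\bt|<1/\hh\qquad\mbox{or}\qquad 0<|\bt-\ell|<1/\hh,
\end{equation}
then $h_\la>0$ for all $\la\in\Lambda_N$. The converse holds for every $N\ge2$
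if $R$ is of type $A$. For the other types it holds for $N>N_0$, where $N_0$
depends only on $R$.}

For $R=A_1$ and $\ell=1$, \eqref{range} is the range found in \cite{SZ1},
without the point $\bt=1/2$ of the half-integer series.

\medskip
{\it Proof.} Let $\bt=\bt'$ or $\bt=\ell+\bt'$ with $0<|\bt'|<1/\hh$. Each value
of $\phi$ in \eqref{phi} is a product of two quotients of the form
$s(m+(k\pm1)\bt')/s(m+k\bt')$, with $m\in\ZZ$ and $1\le k\le \hh-1$. No integer
lies strictly between the two arguments, so the quotients are nonnegative. By
Lemma 1, $h_\la>0$.

For the converse, assume that all these norms are positive. On the circle
$\mathbb R/N\ZZ$ the function $\phi$ changes sign exactly at the four points
\begin{equation}\label{four}
0,\quad-\ell,\quad-\bt,\quad\bt-\ell,
\end{equation}
counted with multiplicity.

First let $R=A_1$. Then $\phi>0$ at all points of $\bt+\ZZ$ other than
$\bt-\ell$. These $N-1$ points cut the circle into one arc of length 2 centered
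at $\bt-\ell$ and $N-2$ unit arcs. Each arc contains an even number of the points
\eqref{four}. If $0$ and $-\ell$ both lie in the long arc, they are the two
integers adjacent to $\bt-\ell$, and \eqref{range} follows. Otherwise one of
them lies in a unit arc, which must also contain $-\bt$. Then there is
$\bt'\equiv\bt$ or $\bt'\equiv\bt-\ell$, with $|\bt'|<1$, such that the segment
from $0$ to $-\bt'$ avoids $\bt'+\ZZ$. This forces $|\bt'|<1/2$.

Now let $r\ge2$. It is enough to prove that
\begin{equation}\label{sign}
\phi\ \mbox{has constant sign on}\ k\bt+\ZZ,\qquad 2\le k\le\hh-1 .
\end{equation}
Indeed, each unit arc cut out by $k\bt+\ZZ$ then contains an even number of the
points \eqref{four}. The points $0$ and $-\ell$ lie in different arcs, so one of
them shares its arc with $-\bt$ and the other with $\bt-\ell$. Translate the arc
of $-\ell$ by $\ell$. We find that $\pm\bt'$ lie in the arc of $0$, where
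$\bt'\equiv\bt$ or $\bt'\equiv\bt-\ell$. Thus $|\bt'|<1/2$, which makes $\bt'$
independent of $k$, and the segment from $(k-1)\bt'$ to $(k+1)\bt'$ contains no
integer. Taking all $k$ together gives $|\hh\bt'|<1$.

In type $A_r$, take $\la=m_2\omega_2+\dots+m_r\omega_r\in\Lambda_N$. Then
\[
0<h_{\la+\omega_1}/h_\la=\phi(\bt)\prod_{k=2}^r\phi\bigl(\ell(m_2+\dots+m_k)+k\bt\bigr).
\]
The partial sums run independently through $\ZZ/N\ZZ$, which proves
\eqref{sign}.

For general $R$, let $\chi_\al(m)$ be the sign of $\phi(m+k_\al\bt)$ for
$m\in\ZZ/N\ZZ$, with the value $+1$ at a zero. Fix $i$, and put
$n_\al=\langle\omega_i,\al^\vee\rangle$ and
$\Psi_\al(m)=\prod_{j=0}^{n_\al-1}\chi_\al(m+j\ell)$. Each $\Psi_\al$ has $O(1)$
jumps, that is, points where $\Psi_\al(m+1)\ne\Psi_\al(m)$. Here and below the
constants depend only on $R$. With $v=\ell\la$, positivity of
$h_{\la+\omega_i}/h_\la$ says that
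\begin{equation}\label{ridge}
\prod_{\al>0}\Psi_\al(v_\al)=1\qquad
\mbox{for all } v\in\Lambda/N\Lambda \mbox{ with } v_{\al_i}\ne-\ell .
\end{equation}
Suppose that $\Psi_\al$ jumps at $m$ for a nonsimple root $\al$. Fix a weight
$\mu$, independent of $N$, with $\mu_\al=1$. There are $N^{r-1}$ points $v$ with
$v_\al=m$. For any other positive root $\al'$, only $O(N^{r-2})$ of them have a
prescribed value of $v_{\al'}$. So for large $N$ there is such a $v$ for which
\eqref{ridge} applies to both $v$ and $v+\mu$, and only the factor $\Psi_\al$
differs between them. This is a contradiction.

Hence $\Psi_\al$ is constant, and $\chi_\al$ has period $n_\al\ell$. As $i$
varies, the numbers $n_\al$ have greatest common divisor 1. Thus $\chi_\al$ is
constant, which is \eqref{sign}.
\eop

\sect{4}{The Orthogonality Grid.}
We return to both cases (M) and (K). In this section all parameters lie in
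$(0,1)$. Define a real, continuous, $W$-invariant function on $T$ by
\[
V(y;c)=\sum_{\al\in R}\Li(y^\al)-\sum_{(b,\xi)\in S}\Li(by^\xi).
\]
Recall that the closure of the alcove
$\{\theta:\ 0<\langle\al,\theta\rangle<2\pi\mbox{ for all }\al>0\}$ is a
fundamental domain for $W$ on $T$, and that its interior points have trivial
stabilizers.

\stm{Lemma 2.}{The function $V$ has exactly one critical point $y=y(c)$ in the
open alcove. It is nondegenerate, and the minimum of $V$ on $T$ is attained
exactly on $Wy$. The equation of the critical point is, with principal
logarithms,
\begin{equation}\label{crit}
\sum_{\al\in R}\al\log(1-y^\al)=\sum_{(b,\xi)\in S}\xi\log(1-by^\xi).
\end{equation}}

{\it Proof.} For $|v|\le2\pi$ one has
$\Li(e^{iv})+\Li(e^{-iv})=\pi^2/3-\pi|v|+v^2/2$. The sum over $S$ is smooth. At
a point on a wall, the symmetric second difference of $V$ with a small
transversal step is therefore negative. So the minimum is not attained on a
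wall.

In both cases $\sum_R\al\otimes\al=\sum_S\xi\otimes\xi$. Hence the Hessian in
$\theta$ inside the alcove is
\[
\frac12\sum_{(b,\xi)\in S}\Bigl(1+2\sum_{m\ge1}b^m\cos m\langle\xi,\theta\rangle\Bigr)\xi\otimes\xi
=\frac12\sum_{(b,\xi)\in S}\frac{1-b^2}{|1-by^\xi|^2}\,\xi\otimes\xi ,
\]
which is positive definite. Differentiating $V$ gives \eqref{crit}.
\eop

In two cases $y$ is explicit. For $R=A_{n-1}$ in case (M), $V$ is invariant
under the center of $SU(n)$. The center permutes the vertices of the alcove
cyclically, so {\it $y$ is the barycenter of the alcove for every $t$}.

In case (K), {\it the numbers $y_i+y_i^{-1}$ are the zeros of the Askey--Wilson
polynomial of degree $r$ with base $t$ and parameters $a_1,\dots,a_4$}. This is
the equilibrium configuration found by van Diejen \cite{D2}. To check it,
exponentiate the $i$th component of \eqref{crit}:
\begin{equation}\label{bethe}
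\prod_{k=1}^4\frac{1-a_ky_i}{1-a_k/y_i}
\prod_{j\ne i}\frac{(1-ty_iy_j)(1-ty_i/y_j)}{(1-ty_j/y_i)(1-t/(y_iy_j))}=y_i^{2r+2}.
\end{equation}
Put $F(z)=z^{-r}\prod_j(1-zy_j)(1-z/y_j)$ and
$A(z)=\prod_k(1-a_kz)/((1-z^2)(1-tz^2))$. The Askey--Wilson operator sends $F$ to
\[
A(z)\bigl(F(tz)-F(z)\bigr)+A(1/z)\bigl(F(t/z)-F(z)\bigr),
\]
a polynomial of degree at most $r$ in $z+z^{-1}$. By \eqref{bethe} it vanishes
at the $r$ distinct points $y_i+y_i^{-1}$. So $F$ is an eigenfunction of degree
$r$, as claimed.

\sect{5}{Weight Function and Normalization.}
We use the cyclic quantum dilogarithm in the form
\[
d(z)=\prod_{k=1}^{N-1}(1-q^kz)^{-k/N},\qquad d^*(z)=\frac{1-z^N}{1-z}\,d(z),
\]
with principal powers. It is holomorphic and nonzero where
$z^N\notin[1,\infty)$, and also at $z=1$. Shifting $k$ gives, for $|z|\le1$,
$z^N\ne1$ and $m\in\ZZ$,
\begin{equation}\label{shift}
d(q^mz)=d(z)\,\frac{(1-z^N)^{m/N}}{(z;q)_m}.
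\end{equation}
Put
\[
G(x)=\frac{\prod_{\al\in R}d(x^\al)}{\prod_{(b,\xi)\in S}d(bx^\xi)} .
\]
The product $I(p)$ has $r$ factors $(p;p)_\infty$ in its denominator. Each of
its other factors is $(z;p)_\infty$ or $(pz;p)_\infty$, with $z$ a nonconstant
monomial in the parameters. Let $Z$ be the result of replacing these three kinds
of factor by $d(1)$, $d(z)$ and $d^*(z)$ respectively. Thus in case (K)
\[
Z=\prod_{j=1}^r\frac{d(t)\,d(gt^{r+j-2})}{d(1)\,d(t^j)\prod_{k<l}d(a_ka_lt^{j-1})} .
\]
In case (M) with all $t_\al=t$, the product telescopes in terms of the exponents
$\mathsf e_1,\dots,\mathsf e_r$ of $W$:
\begin{equation}\label{ZM}
Z=\prod_{i=1}^r\frac{d(t)\,d^*(t^{\mathsf e_i})}{d(1)\,d(t^{\mathsf e_i+1})} .
\end{equation}

\stm{Theorem 2.}{Let $q$ be any primitive $N$th root of unity, and let the $N$th
power of every parameter lie in $(0,1)$. Put $\Omega=\{x\in T:\ x^N=y(c^N)\}$.
Then, in both cases {\rm(M)} and {\rm(K)},
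\begin{equation}\label{orth}
\sum_{x\in\Omega}P_\la(x)P_\mu(x^{-1})\,w(x)=h_\la\delta_{\la\mu},\qquad
w(x)=\frac{G(x)}{Z},
\end{equation}
for all $\la,\mu\in\Lambda_N$. These $N^r$ polynomials form a basis of the
functions on the $N^r$ points of $\Omega$.}

The restriction on the parameters is removed after the proof. We need the
following standard asymptotics (cf.\ \cite{BR,GZ}), together with a uniform
bound.

\stm{Lemma 3.}{Let $p=qe^{-\ep}$, $\ep\to0^+$. Uniformly on compact subsets of
$\{|z|\le1,\ z^N\ne1\}$,
\begin{equation}\label{as1}
(z;p)_\infty=e^{-\Li(z^N)/(N^2\ep)}(1-z^N)^{1/2}\,d(z)\,(1+O(\ep)).
\end{equation}
Moreover,
\begin{equation}\label{as2}
(p;p)_\infty\sim e^{-\pi^2/(6N^2\ep)}(2\pi/\ep)^{1/2}\,d(1),
\end{equation}
and, uniformly on the whole disc $|z|\le1$,
\begin{equation}\label{as3}
N^2\ep\log|(z;p)_\infty|\le-\operatorname{Re}\Li(z^N)+o(1).
\end{equation}}

{\it Proof.} Put $\delta=N\ep$ and $F_k(v)=\log(1-q^kze^{-v})$. Then
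\[
\log(z;p)_\infty=\sum_{k=0}^{N-1}\sum_{j\ge0}F_k\bigl((j+k/N)\delta\bigr).
\]
By the Euler--Maclaurin formula, the inner sum is
\[
-\Li(q^kz)/\delta+(1/2-k/N)\log(1-q^kz)+O(\delta),
\]
uniformly when $q^kz$ stays away from 1. Since
$\sum_k\Li(q^kz)=\Li(z^N)/N$, this gives \eqref{as1}. For \eqref{as2}, use the
same formula with $z=1$ and $k\ne0$, the identity $\prod_{k=1}^{N-1}(1-q^k)=N$,
and the classical relation
$(e^{-\delta};e^{-\delta})_\infty\sim(2\pi/\delta)^{1/2}e^{-\pi^2/(6\delta)}$.

For \eqref{as3}, bound $\operatorname{Re}F_k$ above by
$F_{k,M}=\max(\operatorname{Re}F_k,-M)$. The function $|1-q^kze^{-v}|^2$ is
convex in $e^{-v}$, so $F_{k,M}$ has total variation at most $2(M+\log2)$. Its
Riemann sum of step $\delta$ thus differs from its integral by at most
$2\delta(M+\log2)$. Finally,
\[
0\le F_{k,M}-\operatorname{Re}F_k\le\max\bigl(0,-M-\log(1-e^{-v})\bigr),
\]
and the integral of the right side tends to 0 as $M\to\infty$. Take
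$M=\ep^{-1/2}$.
\eop

{\it Proof of Theorem 2.} Let $p=qe^{-\ep}$, $y=y(c^N)$ and $V_0=V(y;c^N)$. By
Lemma 2, the function $V(x^N;c^N)$ attains its minimum $V_0$ exactly at the
$|W|N^r$ points of $W\Omega$. Near these points $x^{N\al}\ne1$ for all roots, so
\eqref{as1} gives
\[
\Delta(x;p)=e^{-V(x^N;c^N)/(N^2\ep)}\,C(x^N;c^N)\,G(x)\,(1+O(\ep)),
\]
where $C(y;c)=\prod_R|1-y^\al|^{1/2}\big/\prod_S|1-by^\xi|^{1/2}$. Outside fixed
neighborhoods of these points, apply \eqref{as3} to the numerator of $\Delta$
and \eqref{as1} to its denominator. This shows that $e^{V_0/(N^2\ep)}\Delta$ is
exponentially small there.

At each point of $\Omega$, the Hessian in $\theta$ of $N^{-2}V(x^N;c^N)$ equals
the Hessian of $V(\,\cdot\,;c^N)$ at $y$. Let $f_\ep$ be continuous
$W$-invariant functions converging uniformly to $f$. Laplace's method gives
\begin{equation}\label{lap}
\frac1{|W|}\int_Tf_\ep\Delta\,dx=K(c^N)\,\ep^{r/2}e^{-V_0/(N^2\ep)}
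\Bigl(\sum_{x\in\Omega}f(x)G(x)+o(1)\Bigr).
\end{equation}
The positive function $K$ is built from $C$ and this Hessian, so it is the same
function for all $N$ and $q$.

Now apply \eqref{as1}, \eqref{as2} and $(pz;p)_\infty=(z;p)_\infty/(1-z)$ to the
factors of $I(p)$. By the definition of $Z$,
\begin{equation}\label{Ias}
I(p)=B(c^N)\,\ep^{r/2}e^{-U(c^N)/(N^2\ep)}\,(Z+o(1)),
\end{equation}
where the real functions $B>0$ and $U$ are again the same for all $N$ and $q$.

Use \eqref{lap} and \eqref{Ias} with $f_\ep=1$, with $N$ and $q$ replaced by 1,
and with $c^N$ as the list of parameters. Then the grid is one point, $G=Z=1$,
and the two left sides are equal by \eqref{cont}. Therefore $U(c^N)=V_0$ and
$B(c^N)=K(c^N)$. Returning to the given $N$, we obtain
\begin{equation}\label{lim}
\lim_{\ep\to0}\frac1{|W|\,I(p)}\int_Tf_\ep\Delta\,dx=\sum_{x\in\Omega}f(x)\,w(x).
\end{equation}
By Lemma 1 we may take $f_\ep=P_\la(x;p)P_\mu(x^{-1};p)$, and \eqref{cont} turns
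into \eqref{orth}. Since all $h_\la\ne0$, the square matrix $(P_\la(x))$ is
invertible.
\eop

{\it Theorem 2 extends to all complex parameters outside a proper algebraic
subset.} To see this, let $f$ be a $W$-invariant Laurent polynomial. Its
normalized integral is the coefficient of $P_0$ in $f$, a rational function of
$p,c$. By \eqref{lim} with $N=1$, it tends to $f(y(c))$ as $p\to1$ for all $c$
in a real cube. Hence $p-1$ does not divide its reduced denominator, and
$f(y(c))$ is rational in $c$. So the orbit $Wy(c^N)$ in the complexified torus
is defined for generic complex $c$.

Remove the parameters for which this orbit is undefined, or $y^\al=1$, or
$b^Ny^\xi=1$, or a nonconstant argument $z$ in $Z$ has $z^N=1$, or some $P_\la$
or $h_\la^{\pm1}$ with $\la\in\Lambda_N$ is singular. What remains is Zariski
open, hence connected, and contains the real cube. The grid, the weights and
\eqref{orth} continue analytically along any path in it. In particular, $w(x)^N$
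always equals the rational expression $G(x)^N/Z^N$.

\sect{6}{Complementary Series.}
We now continue \eqref{orth} to the arcs of Theorem 1 and show that it becomes
a Hermitian orthogonality relation.

\stm{Theorem 3.}{In case {\rm(M)}, let $N\ge2$ and let all
$t_\al=t=e^{2\pi i\bt/N}$, where $\bt=\bt'$ or $\bt=\ell+\bt'$ and
$0<|\bt'|<1/\hh$. Put $\psi=2\pi\bt'$ and
$\theta_\al=\langle\al,\theta\rangle$. The equation
\begin{equation}\label{unit}
\frac1\psi\sum_{\al>0}\al\,\log
\frac{\sin\frac12(\theta_\al+\psi)}{\sin\frac12(\theta_\al-\psi)}=0
\end{equation}
has exactly one solution with $|\psi|<\theta_\al<2\pi-|\psi|$ for all $\al>0$.
On the grid $\Omega=\{x\in T:\ x^N=e^{i\theta}\}$,
\[
\sum_{x\in\Omega}P_\la(x)\overline{P_\mu(x)}\;\frac{|G(x)|}{|Z|}
=h_\la\delta_{\la\mu},\qquad\la,\mu\in\Lambda_N .
\]}

The weights are products of powers of sines, because
$|d(e^{2\pi iv/N})|=\prod_{k=1}^{N-1}|2s(v+k\ell)|^{-k/N}$.

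\medskip
{\it Proof.} Let $\psi$ vary in $(-2\pi/\hh,2\pi/\hh)$. The stated region is
bounded and convex. It contains the point with all $\theta_{\al_i}=2\pi/\hh$.
The left side of \eqref{unit}, extended analytically to $\psi=0$, is the
gradient of
\[
\Phi(\theta)=\sum_{\al>0}\int_{-1}^1\log\sin\tfrac12(\theta_\al+v\psi)\,dv ,
\]
whose Hessian is negative definite. The maximum of $\Phi$ on the closed region
is not on the boundary. For $\psi=0$ we have $\Phi=-\infty$ there, and for
$\psi\ne0$ the derivative towards an interior point is $+\infty$. So
\eqref{unit} has a unique solution $\theta(\psi)$. It is even in $\psi$, and it
is real analytic by the implicit function theorem.

Extend $\theta(\psi)$ holomorphically to a thin convex neighborhood
$\mathcal U$ of the segment from $0$ to $2\pi\bt'$. Its Taylor series at 0 is a
real series in $\psi^2$. So for small $\psi\in i\mathbb R_{>0}$ the point
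$\theta(\psi)$ is real and lies in the alcove. For such $\psi$, the identity
$1-e^{iv}=2e^{i(v-\pi)/2}\sin(v/2)$ turns \eqref{unit} into \eqref{crit} with
$b=e^{i\psi}$. Hence $e^{i\theta(\psi)}=y(e^{i\psi})$ by Lemma 2.

Put $t(\psi)=e^{i\psi/N}$ or $qe^{i\psi/N}$, according to the choice of $\bt$.
Take the grid $x=\exp\bigl(i(\theta(\psi)+2\pi\nu)/N\bigr)$,
$\nu\in Q^\vee/NQ^\vee$. By Theorem 2, \eqref{orth} holds for small
$\psi\in i\mathbb R_{>0}$.

The $N$th powers of the arguments in $G$ are $e^{\pm i\theta_\al}$ and
$e^{i(\psi\pm\theta_\al)}$. They avoid $[1,\infty)$ for real $\psi$, and so on
all of $\mathcal U$ if it is thin enough. The $N$th powers of the nonconstant
arguments in \eqref{ZM} are $e^{im\psi}$ with $1\le m\le\hh$. They avoid
$[1,\infty)$ for $\operatorname{Im}\psi>0$ and at $\psi=2\pi\bt'$. Together with
Lemma 1, this shows that both sides of \eqref{orth} are holomorphic on
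$\mathcal U\cap\{\operatorname{Im}\psi>0\}$ and near $2\pi\bt'$. So \eqref{orth}
holds at $\psi=2\pi\bt'$.

At this point $|q|=|t|=1$, so the $c_{\la\mu}$ are real by (iii). Thus
$P_\mu(x^{-1})=\overline{P_\mu(x)}$ on $T$. For the square matrix
$\mathcal P=(P_\la(x))$, relation \eqref{orth} now reads
$\mathcal P\operatorname{diag}(w)\mathcal P^*=\operatorname{diag}(h_\la)$. The
right side is positive definite by Theorem 1. Hence $w(x)>0$, that is,
$w=|G|/|Z|$.
\eop

\sect{7}{Summation Formulas and Trigonometric Identities.}
The group $Q^\vee/NQ^\vee$ acts simply transitively on $\Omega$ by
$(q^\nu x)^\xi=q^{\langle\xi,\nu\rangle}x^\xi$. Compute $G(q^\nu x)/G(x)$ from
\eqref{shift}. The fractional powers cancel by \eqref{crit}, leaving
\begin{equation}\label{ratio}
\frac{w(q^\nu x)}{w(x)}=
\frac{\prod_{(b,\xi)\in S}(bx^\xi;q)_{\langle\xi,\nu\rangle}}
{\prod_{\al\in R}(x^\al;q)_{\langle\al,\nu\rangle}} .
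\end{equation}
The case $\la=\mu=0$ of Theorem 2 therefore says that, for any $x\in\Omega$,
\begin{equation}\label{sum}
\sum_{\nu\in Q^\vee/NQ^\vee}
\frac{\prod_{(b,\xi)\in S}(bx^\xi;q)_{\langle\xi,\nu\rangle}}
{\prod_{\al\in R}(x^\al;q)_{\langle\al,\nu\rangle}}=\frac{Z}{G(x)} .
\end{equation}
This is a finite analog of the constant term identity in case (M), and of
Gustafson's integral in case (K).

In case (K) with $r=1$, the number $x^N+x^{-N}$ is the zero of the first
Askey--Wilson polynomial with parameters $a_k^N$, as in \cite{SZ2}. Formula
\eqref{sum} becomes
\[
\sum_{m=0}^{N-1}\frac{1-x^2q^{2m}}{1-x^2}\Bigl(\frac qg\Bigr)^m
\prod_{k=1}^4\frac{(a_kx;q)_m}{(qx/a_k;q)_m}
=\frac{d(g)\prod_{k=1}^4d(a_kx)\,d(a_k/x)}
{d(1)\,d(x^2)\,d(x^{-2})\prod_{k<l}d(a_ka_l)} .
\]
This is the product evaluation asked for after Theorem 2 of \cite{SZ2}. Related
single sums are known in the theory of lattice models \cite{KMS,McP}, and we
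make no priority claim for this special case by itself.

In type $A$ the roots disappear from the weights. Let $R=A_{n-1}$,
$q=e^{2\pi i/N}$ and $\eta=e^{2\pi i/(nN)}$. By Section 4, $\Omega$ contains a
point $x_0$ with $x_0^{e_i-e_j}=\eta^{j-i}$. We claim that
\begin{equation}\label{wA}
w(x_0)=\prod_{i=1}^{n-1}\Biggl(\frac{1-t^i}{1-t^{iN}}
\prod_{k=i+1}^{iN}\frac{1-t\eta^{-k}}{1-\eta^{-k}}\Biggr).
\end{equation}

Let $0<t<1$ and $E(t)=\prod_{k=1}^{n-1}\bigl(d(t\eta^k)d(t\eta^{-k})\bigr)^{n-k}$.
Then
\begin{equation}\label{GZ}
G(x_0)=\frac{E(1)}{E(t)},\qquad
Z=\frac{d(t)^n}{d(1)^{n-1}d(t^n)}\prod_{i=1}^{n-1}\frac{1-t^{iN}}{1-t^i}.
\end{equation}
Put $L_j=\log(1-t\eta^j)$, and let $j$ run from 0 to $nN-1$ in the sums below.
The definition of $d$ gives
\[
n\sum_{k=0}^{n-1}\log d(t\eta^k)=-\sum_j\frac{j-(j\bmod n)}N\,L_j,\qquad
\log d(t^n)=-\sum_j\frac{j\bmod N}N\,L_j .
\]
Expressing $d(t\eta^{-k})$ through $d(t\eta^{n-k})$ by \eqref{shift} gives
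\[
\log E(t)=n\sum_{k=1}^{n-1}\log d(t\eta^k)+\sum_{k=1}^{n-1}(n-k)L_{-k}
-\sum_j\frac{j\bmod n}N\,L_j .
\]
Combining the three formulas, we get
\[
\log\frac{E(t)\,d(t)^n}{d(t^n)}=\sum_{k=1}^{n-1}(n-k)L_{-k}
-\sum_j\lfloor j/N\rfloor L_j=-\sum_{i=1}^{n-1}\sum_{k=i+1}^{iN}L_{-k}.
\]
Inserting this and its limit as $t\to1$ into \eqref{GZ} proves \eqref{wA}.

By \eqref{ratio} and \eqref{wA}, all weights are rational in $t$. So in type $A$
relation \eqref{orth} holds on one fixed grid whenever $t\ne0$ and $t^{Nm}\ne1$
for $1\le m\le n$. The other primitive roots are reached by Galois conjugation.

Now put $t=e^{2\pi i\bt/N}$, and define $[v]_m$ for $m\in\ZZ$ by $[v]_0=1$ and
$[v]_{m+1}=s(v+m)[v]_m$. Then \eqref{sum} becomes an identity of meromorphic
functions of $\bt$:
\begin{multline*}
\sum_{\nu}\ \prod_{1\le i<j\le n}
\frac{s\bigl(\nu_i-\nu_j+\frac{j-i}n\bigr)}{s\bigl(\frac{j-i}n\bigr)}\,
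\frac{\bigl[\bt+\frac{j-i}n\bigr]_{\nu_i-\nu_j}}
{\bigl[1-\bt+\frac{j-i}n\bigr]_{\nu_i-\nu_j}}\\
=\prod_{m=1}^{n-1}\Biggl(\frac{\sin\pi m\bt}{s(m\bt)}
\prod_{k=m+1}^{mN}\frac{s(k/n)}{s(k/n-\bt)}\Biggr).
\end{multline*}
The sum is over $0\le\nu_1,\dots,\nu_{n-1}\le N-1$, with
$\nu_n=-\nu_1-\dots-\nu_{n-1}$. For $n=2$ it normalizes the complementary series
of \cite{SZ1}. For $n=3$, $N=2$ it reads
\[
1+1+1+\frac{3(1-t+t^2)}{1+t+t^2}=\frac{6(1+t^2)}{1+t+t^2}.
\]

We have not decided whether the converse in Theorem 1 holds for small $N$
outside type $A$. The positivity regions for unequal $t_\al$ and for the
Koornwinder polynomials also remain to be determined.

\end{document}
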